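\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arsinh}{arsinh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\domain}{\mathcal D}
\newcommand{\iim}{\mathrm i}

\title[Affine Transition Densities]{A Short Proof of Regularity for Affine Transition Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Filipovi\'c, Mayerhofer and Schneider on existence and differentiability of transition densities of multivariate affine jump-diffusions. It rests on one a priori estimate: the size of the solution of the Riccati equations is controlled, on average in time, by the integrals which govern the decay of the characteristic function. An integrating factor then gives decay in each coordinate separately. The argument uses no change of coordinates, rescaling or comparison theorem. It reaches the sharp boundary condition in every dimension, which the radial estimates of earlier proofs do not.
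\end{abstract}

\maketitle

\section{Introduction}

Affine processes, such as the square-root process and Heston's stochastic volatility model, are specified through their characteristic functions. Likelihood inference and density expansions require more: one has to know that a transition density exists, and how fast it vanishes at the boundary of the state space. \citet[Theorem 4.1]{FMS} answer both questions on $\R_+^m\times\R^n$ in terms of a rank condition and a Feller-type inequality. Their proof rescales the generalized Riccati equations, follows the solution through a short initial period, and then compares it with an explicit solution. \citet{FJKR} streamline this method and extend it to more general jumps, under stronger assumptions on the drift and diffusion parameters.

This paper proves the theorem without locating the solution $\psi$ of the Riccati equations at any particular time. The characteristic function is small when certain time integrals are large, chiefly those of $-\Re\psi_i$. We show that these same integrals bound the integral of $\|\psi\|$. The coupling between the equations can then be treated as an error term, and each equation is handled by variation of constants.

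The resulting proof (i) consists of three short calculus lemmas; (ii) treats all frequencies at once, with no decomposition into cones; (iii) yields a bound of product form, which is what the sharp condition calls for in dimension greater than one; and (iv) adapts in a few lines to integrated processes and to jumps of infinite variation. Point (iii) also closes a gap in the original argument. The only results we quote are the affine transform formula and Fourier inversion.

Section~\ref{sec:affine} fixes the setting and states the results. Section~\ref{sec:relation} compares the proof with its predecessors, and Section~\ref{sec:discussion} concludes. The main theorem is proved in Appendix~\ref{app:main}. Appendices~\ref{app:int} and \ref{app:inf} contain the two extensions, on which the main proof does not depend.

Throughout, $\|\cdot\|$ is the Euclidean norm on $\R^d$ or $\mathbb C^d$, and $z^\top w=\sum_k z_kw_k$ involves no conjugation. A prime denotes the derivative in time. The letters $c$ and $C$ stand for positive constants that may change from line to line. They may depend on the model parameters, the horizon $t$ and the exponents $\theta_i$ below, but never on the frequency or the initial state.

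\section{Affine Models}\label{sec:affine}

Let $d=m+n\ge1$, $I=\{1,\dots,m\}$ and $J=\{m+1,\dots,d\}$. Let $X$ be an affine process on $\domain=\R_+^m\times\R^n$ with generator
\begin{align*}
\mathcal Af(x)&=\sum_{k,l=1}^d\Big(\diag(0,a)+\sum_{i\in I}x_i\alpha_i\Big)_{kl}\partial_k\partial_lf(x)+(b+\beta x)^\top\nabla f(x)\\
&\quad+\int_\domain\big(f(x+\xi)-f(x)-\chi_J(\xi)^\top\nabla_Jf(x)\big)\,\mu_0(d\xi)\\
&\quad+\sum_{i\in I}x_i\int_\domain\big(f(x+\xi)-f(x)\big)\,\mu_i(d\xi),
\end{align*}
where $\chi_J$ is an $\R^n$-valued truncation function and the parameters are admissible in the sense of \citet[Definition 2.6]{DFS}. In particular, $b\in\domain$, the $n\times n$-matrix $a$ and the $d\times d$-matrices $\alpha_i$ are symmetric positive semidefinite, and
\begin{equation}\label{eq:alpha}
\alpha_{i,kl}=0\quad\text{unless } k,l\in\{i\}\cup J.
\end{equation}
Like \citet{FMS}, we assume
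\begin{equation}\label{eq:fv}
\int_\domain\|\xi\|\,\mu_i(d\xi)<\infty,\quad i\in I.
\end{equation}
We write $\mathcal B=\beta^\top$, and $\mathcal B_i$ for its $i$th row.

\subsection{Affine Transform Formula}
By \citet[Theorem 2.7]{DFS}, for $u\in\R^d$ and $x\in\domain$,
\begin{equation}\label{eq:atf}
\mathbb E\big[e^{\iim u^\top X_t}\mid X_0=x\big]=e^{\phi(t)+\psi(t)^\top x}.
\end{equation}
Here $\psi$ takes values in $\mathcal U=\{z\in\mathbb C^d\mid \Re z_I\le0,\ \Re z_J=0\}$, and $\phi,\psi$ are $C^1$ functions of time with $\phi(0)=0$, $\psi(0)=\iim u$ and
\begin{align}
\phi'&=\psi_J^\top a\,\psi_J+b^\top\psi+\int_\domain\big(e^{\psi^\top\xi}-1-\psi_J^\top\chi_J(\xi)\big)\,\mu_0(d\xi),\label{eq:phi}\\
\psi_i'&=\psi^\top\alpha_i\,\psi+r_i(\psi),\quad i\in I,\label{eq:psi}\\
\psi_J(s)&=\iim\, e^{\mathcal B_{JJ}s}u_J,\label{eq:psiJ}
\end{align}
where $r_i(z)=\mathcal B_iz+\int_\domain(e^{z^\top\xi}-1)\,\mu_i(d\xi)$. If $\Re\zeta\le0$, then $|e^\zeta-1|\le|\zeta|$ and $\Re(e^\zeta-1)\le0$. Hence \eqref{eq:fv} gives
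\begin{equation}\label{eq:r}
|r_i(z)|\le C\|z\|\quad\text{and}\quad\Re r_i(z)\le C\|\Re z\|,\quad z\in\mathcal U.
\end{equation}
Nothing else about $r_i$ will be used.

\subsection{Existence and Regularity of Transition Densities}
Put $A=\sum_{i\in I}\alpha_i$ and
\[
\mathcal K=\big[A,\ \diag(0,a),\ \diag(0,\mathcal B_{JJ}^\top a),\ \dots,\ \diag(0,(\mathcal B_{JJ}^{n-1})^\top a)\big].
\]
If $\mathcal K$ has full rank, then $\alpha_{i,ii}>0$ for all $i\in I$, since otherwise its $i$th row would vanish. The main result is Theorem 4.1 of \citet{FMS}.

\begin{thm}\label{thm:main}
Suppose that $\mathcal K$ has full rank, and let $p$ be a nonnegative integer such that\footnote{For $m=0$ the minimum is $+\infty$.}
\begin{equation}\label{eq:p}
p<\min_{i\in I}\frac{b_i}{\alpha_{i,ii}}-1.
\end{equation}
Then for all $t>0$ and $x\in\domain$, the law of $X_t$ given $X_0=x$ has a density of class $C^p$ on $\R^d$. The density is supported in $\domain$, and its partial derivatives of orders $0,\dots,p$ vanish at infinity.
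\end{thm}

We deduce it from the following estimate.

\begin{thm}\label{thm:bound}
Suppose that $\mathcal K$ has full rank. Let $t>0$ and $0\le\theta_i<b_i/\alpha_{i,ii}$ for $i\in I$. Then, for all $u\in\R^d$ and $x\in\domain$,
\begin{equation}\label{eq:bound}
\big|\mathbb E\big[e^{\iim u^\top X_t}\mid X_0=x\big]\big|\le C\,e^{-c\|u_J\|}\prod_{i\in I}(1+|u_i|)^{-\theta_i}.
\end{equation}
\end{thm}

Both theorems are proved in Appendix~\ref{app:main}. The thresholds cannot be raised, as the scalar example of \citet{FMS} shows after taking products. Indeed, let $n=0$, $x=0$, $\beta=0$ and $b_i>0$, with no jumps. The coordinates of $X_t$ are then independent Gamma variables, with characteristic function
\begin{equation}\label{eq:gamma}
\prod_{i\in I}(1-\iim\,\alpha_{i,ii}\,t\,u_i)^{-b_i/\alpha_{i,ii}}.
\end{equation}
Their joint density is $\prod_i\xi_i^{b_i/\alpha_{i,ii}-1}$ times a positive smooth function on $(0,\infty)^m$. It is of class $C^p$ on $\R^m$ exactly when \eqref{eq:p} holds.

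The same a priori estimate covers integrated processes. \citet[Theorem 4.3]{FMS} assert that these have a $C^p$ density when $p<b/(2\alpha)-1$. In Appendix~\ref{app:int} we show that no such restriction is needed.

\begin{thm}\label{thm:int}
Let $\domain=\R_+$, $\alpha=\alpha_1>0$, $b>0$ and $t>0$. Given $X_0=x$, the characteristic function of $\int_0^tX_s\,ds$ at $v\in\R$ is at most $Ce^{-c\sqrt{|v|}}$ in modulus. Its law therefore has a $C^\infty$ density, supported in $\R_+$, all of whose derivatives vanish at infinity.
\end{thm}

Finally, Appendix~\ref{app:inf} admits the jump measures considered by \citet{FJKR}.

\begin{thm}\label{thm:inf}
Theorems~\ref{thm:main} and \ref{thm:bound} remain true if \eqref{eq:fv} is weakened to
\[
\int_\domain\Big(\|\xi\|\wedge\|\xi\|^2+\sum_{k\in I\setminus\{i\}}\xi_k\Big)\,\mu_i(d\xi)<\infty,\quad i\in I,
\]
and the jumps are compensated, so that $r_i(z)=\mathcal B_iz+\int_\domain(e^{z^\top\xi}-1-z^\top\xi)\,\mu_i(d\xi)$.
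\end{thm}

\section{Relation to Existing Proofs}\label{sec:relation}

The proof in \citet[Appendix B]{FMS} first makes the matrices $\alpha_i$ block diagonal and covers $\R^d$ by cones. On the cone belonging to $i\in I$, it rescales time and $\psi$ by $\|u\|$ and applies an ODE comparison theorem four times. The outcome is the radial bound $C(1+\|u\|)^{-b_i/\alpha_{i,ii}}$ for the characteristic function on that cone. On a cone with interior points, this bound is integrable against $\|u\|^p$ only if $p<b_i/\alpha_{i,ii}-d$. For $d>1$ the argument as written thus stops short of \eqref{eq:p}.\footnote{We refer to the preprint dated 13 October 2011, whose numbering we use; the bound is its Lemma B.6. We have not compared the journal version.} A better radial exponent is not available, as \eqref{eq:gamma} shows along the coordinate axes. One has to use the decay in all coordinates simultaneously.

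The closest later work is \citet[Theorem 1.2]{FJKR}. They simplify the analysis of the initial period by a compactness argument, and keep the cones, the rescaling and the comparison with an explicit solution. Their bound is radial in $u_I$ and leads to the condition $p<\min_ib_i/\alpha_{i,ii}-m$. They also require $[a,\beta_{JJ}a,\dots,\beta_{JJ}^{n-1}a]$ to have full rank, which excludes Heston's model. On the other hand, they obtain regularity in the initial state and ergodicity, which we do not discuss. \citet{FJ} carry the rescaling method over to the scalar stable JCIR process. Different techniques are used by \citet{CLP}, who work with spectral expansions on $\R_+$, and by \citet{FJR}, who obtain densities in weighted Besov spaces on $\R_+^m$.

From \citet{FMS} we take the Fourier strategy, the separation of real and imaginary parts, the bound \eqref{eq:start} on $\Re\phi$, and the use of the rank condition through a Gramian, which is Kalman's criterion from control theory. The integrating factor in Lemma~\ref{lem:u} is the classical substitution that linearizes a Riccati equation. The cut at small jump sizes in Appendix~\ref{app:inf} follows \citet{FJKR}. What we add is Lemma~\ref{lem:key} and its use to decouple the equations. We know of no earlier proof of \eqref{eq:bound} in this generality.

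\section{Discussion}\label{sec:discussion}

The diffusion term of the $i$th Riccati equation forces $|u_i|$ to be at most exponential in $-\int_0^t\Re\psi_i\,ds$. Drift, jumps and correlation change this bound only by a factor that is polynomial in the integrals governing the characteristic function. The strict inequality in \eqref{eq:p} absorbs that factor, which explains why the threshold depends neither on the coupling nor on the dimension. The argument does not settle the endpoint $\theta_i=b_i/\alpha_{i,ii}$ in \eqref{eq:bound}, and Theorem~\ref{thm:main} does not need it.

\appendix

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:bound}}\label{app:main}

Fix $t>0$ and $u\in\R^d$, and write $\psi=-f+\iim g$ with real $f$ and $g$. Then $f_I\ge0$, $f_J=0$ and $f(0)=0$. Define
\[
S_0=\int_0^tg_J^\top a\,g_J\,ds,\qquad S_i=\int_0^tf_i\,ds\quad(i\in I),\qquad L=1+S_0+\sum_{i\in I}S_i.
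\]
The jump integral in \eqref{eq:phi} has nonpositive real part, and so has $\psi(t)^\top x$. Therefore
\begin{equation}\label{eq:start}
\big|\mathbb E\big[e^{\iim u^\top X_t}\mid X_0=x\big]\big|\le e^{\Re\phi(t)}\le\exp\Big(-S_0-\sum_{i\in I}b_iS_i\Big).
\end{equation}
Our task is to bound $u$ in terms of the nonnegative numbers $S_0,\dots,S_m$. The rank condition enters through the first lemma.

\begin{lem}\label{lem:rank}
For all $s\in[0,t]$ we have $c\|g(s)\|^2\le g(s)^\top A\,g(s)+S_0$.
\end{lem}

\begin{proof}
For $s\in[0,t]$ and $v\in\R^d$ let
\[
Q(s,v)=v^\top Av+\int_0^t\big\|a^{1/2}e^{\mathcal B_{JJ}(\tau-s)}v_J\big\|^2\,d\tau.
\]
If $Q(s,v)=0$, then $Av=0$ and $a\,e^{\mathcal B_{JJ}(\tau-s)}v_J=0$ for all $\tau\in[0,t]$. Differentiation at $\tau=s$ gives $a\,\mathcal B_{JJ}^kv_J=0$ for all $k\ge0$. Thus $v^\top\mathcal K=0$, and $v=0$. So the continuous function $Q$ has a positive minimum on $[0,t]\times\{\|v\|=1\}$, that is, $Q(s,v)\ge c\|v\|^2$. For $v=g(s)$, the integral in $Q(s,v)$ equals $S_0$ by \eqref{eq:psiJ}.
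\end{proof}

The next lemma is the a priori estimate.

\begin{lem}\label{lem:key}
We have $\int_0^{t/2}\|\psi(s)\|\,ds\le CL$.
\end{lem}

\begin{proof}
Taking real parts in \eqref{eq:psi} and using \eqref{eq:r}, we get
\begin{equation}\label{eq:real}
g^\top\alpha_i\,g=f_i'+f^\top\alpha_if+\Re r_i(\psi)\le f_i'+C\big(\|f\|^2+\|f\|\big).
\end{equation}
Set $y=L+\sum_{i\in I}f_i$, so that $y$ dominates each of $1$, $S_0$ and $\|f\|$. Summing \eqref{eq:real} over $i$ gives $g^\top Ag\le y'+Cy^2$. By Lemma~\ref{lem:rank},
\[
c\|\psi\|^2\le y'+Cy^2\quad\text{on }[0,t].
\]
Since $\|\psi\|\le\|\psi\|^2/y+y$, it follows that
\[
c\|\psi\|\le\frac{y'}{y}+Cy.
\]
Multiply by $t-s$ and integrate by parts, noting that $y(0)=L\ge1$:
\[
c\int_0^t(t-s)\|\psi\|\,ds\le\int_0^t\log\frac yL\,ds+Ct\int_0^ty\,ds\le(1+Ct)\int_0^ty\,ds.
\]
The last integral equals $tL+\sum_{i\in I}S_i\le(t+1)L$. As $t-s\ge t/2$ on $[0,t/2]$, the claim follows.
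\end{proof}

We now recover the initial value $u$.

\begin{lem}\label{lem:u}
We have $\|u_J\|\le CL$, and $1+|u_i|\le CL^2e^{\alpha_{i,ii}S_i}$ for $i\in I$.
\end{lem}

\begin{proof}
By \eqref{eq:psiJ}, $c\|u_J\|\le\|\psi_J\|\le C\|u_J\|$ on $[0,t]$. Lemma~\ref{lem:key} thus gives $\|u_J\|\le CL$, and then $\|\psi_J\|\le CL$ on $[0,t]$.

Fix $i\in I$. By \eqref{eq:alpha}, every term of $\psi^\top\alpha_i\psi$ other than $\alpha_{i,ii}\psi_i^2$ contains a component of $\psi_J$ as a factor. In view of \eqref{eq:r}, equation \eqref{eq:psi} therefore reads
\begin{equation}\label{eq:h}
\psi_i'=\alpha_{i,ii}\psi_i^2+h,\qquad|h|\le C(1+\|\psi_J\|)\|\psi\|\le CL\|\psi\|.
\end{equation}
Let $w(s)=\exp\big(-\alpha_{i,ii}\int_0^s\psi_i\,d\tau\big)$. Then $(w\psi_i)'=wh$, and $|w|\le e^{\alpha_{i,ii}S_i}$ on $[0,t]$ because $f_i\ge0$. For $s\in[0,t/2]$ we obtain from Lemma~\ref{lem:key}
\[
|u_i|=\Big|w(s)\psi_i(s)-\int_0^swh\,d\tau\Big|\le e^{\alpha_{i,ii}S_i}\big(|\psi_i(s)|+CL^2\big).
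\]
Average over $s\in[0,t/2]$ and apply Lemma~\ref{lem:key} once more. Since $L^2e^{\alpha_{i,ii}S_i}\ge1$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Choose $\delta\in(0,1]$ with $b_i\ge\theta_i\alpha_{i,ii}+\delta$ for all $i\in I$. By Lemma~\ref{lem:u}, the right side of \eqref{eq:start} is at most
\begin{equation}\label{eq:final}
e^{-\delta(L-1)}\prod_{i\in I}e^{-\theta_i\alpha_{i,ii}S_i}\le Ce^{-\delta L}\prod_{i\in I}\Big(\frac{L^2}{1+|u_i|}\Big)^{\theta_i}\le Ce^{-\delta L/2}\prod_{i\in I}(1+|u_i|)^{-\theta_i}.
\end{equation}
The same lemma gives $L\ge c\|u_J\|$, and \eqref{eq:bound} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:p} we may take $p+1<\theta_i<b_i/\alpha_{i,ii}$. Since
\[
(1+\|u\|)^p\le(1+\|u_J\|)^p\prod_{i\in I}(1+|u_i|)^p
\]
and $\theta_i-p>1$, the right side of \eqref{eq:bound} is integrable against $(1+\|u\|)^p$ over $\R^d$. A probability measure whose characteristic function has this integrability has a $C^p$ density whose derivatives of orders $0,\dots,p$ vanish at infinity. This is Fourier inversion together with the Riemann--Lebesgue lemma \citep[Proposition 28.1]{Sato}. The density is continuous and $X_t$ lies in the closed set $\domain$, so the density vanishes outside $\domain$.
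\end{proof}

\section{Proof of Theorem~\ref{thm:int}}\label{app:int}

The pair $(X,\int_0^\cdot X_s\,ds)$ is affine on $\R_+^2$. By the transform formula for this pair, the characteristic function in question is $e^{\phi(t)+\psi(t)x}$, where $\phi$ solves \eqref{eq:phi}, $\Re\psi\le0$, and
\[
\psi'=\alpha\psi^2+r_1(\psi)+\iim v,\qquad\psi(0)=0.
\]
Write $\psi=-f+\iim g$ and $L=1+\int_0^tf\,ds$. As in \eqref{eq:start}, the characteristic function is at most $e^{-b(L-1)}$ in modulus. It suffices to show $|v|\le CL^2$.

The term $\iim v$ does not affect \eqref{eq:real}, and the inequality of Lemma~\ref{lem:rank} is trivial for $A=\alpha>0$. The proof of Lemma~\ref{lem:key} therefore gives $\int_0^{t/2}|\psi|\,ds\le CL$ without change. In particular $|g(\tau)|\le CL$ for some $\tau\in[t/4,t/2]$. The imaginary part of the equation is $v=g'+2\alpha fg-\Im r_1(\psi)$. Dividing by $\rho=\sqrt{1+g^2}$ and integrating, we find
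\[
|v|\int_0^\tau\frac{ds}{\rho}\le|\arsinh g(\tau)|+C\int_0^\tau|\psi|\,ds\le CL.
\]
By the Cauchy--Schwarz inequality, $\int_0^\tau\rho^{-1}ds\ge\tau^2/\int_0^\tau\rho\,ds\ge c/L$. Hence $|v|\le CL^2$. The statement on the density follows by Fourier inversion as before.\qed

\section{Proof of Theorem~\ref{thm:inf}}\label{app:inf}

Formulas \eqref{eq:atf}--\eqref{eq:psiJ} hold with the new $r_i$ \citep[Theorem 1.1]{FJKR}, so only the uses of \eqref{eq:r} need attention. Let $E(\zeta)=e^\zeta-1-\zeta$. On the half-plane $\Re\zeta\le0$ this function is $2$-Lipschitz and satisfies
\[
|E(\zeta)|\le|\zeta|^2,\qquad\Re E(\zeta)\le E(\Re\zeta)\le|\Re\zeta|\wedge|\Re\zeta|^2.
\]
Hence $\Re r_i(z)\le C(\|\Re z\|^2+\|\Re z\|)$ on $\mathcal U$. So \eqref{eq:real} persists, and with it Lemma~\ref{lem:key} and the bounds on $u_J$ and $\psi_J$. Let $C_0$ be the constant in Lemma~\ref{lem:key}.

Comparing $z^\top\xi$ with $z_i\xi_i+z_J^\top\xi_J$, we have for $z\in\mathcal U$ and $\xi\in\domain$
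\[
|E(z^\top\xi)|\le\big(|z_i|^2+\|z_J\|^2\big)\|\xi\|^2+2\|z\|\sum_{k\in I\setminus\{i\}}\xi_k.
\]
Given $\epsilon>0$, choose $\eta>0$ with $\int_{\{\|\xi\|\le\eta\}}\|\xi\|^2\mu_i(d\xi)\le\epsilon$. Use the last bound for $\|\xi\|\le\eta$, and $|E(z^\top\xi)|\le2\|z\|\|\xi\|$ otherwise. The estimate in \eqref{eq:h} becomes $|h|\le\epsilon|\psi_i|^2+C_\epsilon L\|\psi\|$. Splitting $h$ in proportion to these two terms, write $h=k\psi_i+\tilde h$ with $|k|\le\epsilon|\psi_i|$ and $|\tilde h|\le C_\epsilon L\|\psi\|$.

Now take $w(s)=\exp\big(-\int_0^s(\alpha_{i,ii}\psi_i+k)\,d\tau\big)$. Then $(w\psi_i)'=w\tilde h$ almost everywhere, and $|w|\le e^{\alpha_{i,ii}S_i+\epsilon C_0L}$ on $[0,t/2]$. The proof of Lemma~\ref{lem:u} yields
\[
1+|u_i|\le C_\epsilon L^2e^{\alpha_{i,ii}S_i+\epsilon C_0L}.
\]
Since $C_0$ does not depend on $\epsilon$, we can arrange $\epsilon C_0\sum_{i\in I}\theta_i\le\delta/4$. The final bound in \eqref{eq:final} then still holds, and both theorems follow as before.\qed

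\end{document}
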